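# The Casimir-like effect in a one-dimensional Bose gas at arbitrary impurity coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two impurities in a weakly interacting one-dimensional Bose gas interact through the deformation of the mean field and through the change of the zero-point energy. The latter contribution has been known at all distances for weak impurities, and at general coupling only far beyond the healing length. We calculate it at every distance for two static impurities of arbitrary strengths and signs. The result is a convergent frequency integral involving an explicit $2\times2$ determinant. It follows from a transformation that splits the Bogoliubov–de Gennes system into two Schrödinger equations in each region free of impurities. We obtain an elementary formula for the quantum correction to the binding energy of the pair, the complete large-distance expansion, and the extension to finite temperature. The known weak-coupling interaction and the Bethe ansatz boundary energy are recovered as limits.

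## I. Introduction

Objects placed in a fluctuating medium change its zero-point energy and therefore exert forces on each other [1,2]. The one-dimensional Bose gas allows a microscopic study of this effect. At weak repulsion, the interaction between two impurities consists of a mean-field term and a quantum, or one-loop, term.

For weak impurities the mean-field term decays exponentially beyond the healing length $\xi$ [3,4]. Schecter and Kamenev showed that two-phonon exchange produces a tail $1/\ell^3$ at large separations $\ell$ [5]. Reichert, Ristivojevic, and Petković then found the one-loop interaction at all $\ell$, to second order in the impurity coupling [6]. They later included temperature and raised the question of arbitrary coupling [7]. They also treated an impurity near a hard wall [8].

At arbitrary coupling, the mean-field term was obtained by Will, Astrakharchik, and Fleischhauer [9] and by Petković and Ristivojevic [10]. Reference [10] is the closest to the present work. It also gives the quantum term at $\ell\gg\xi$, namely the amplitude of the $1/\ell^3$ tail and its crossover to $1/\ell$ for strong repulsion.

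The calculation in Ref. [10] uses the low-momentum reflection amplitude of one isolated impurity. It cannot be continued to $\ell\sim\xi$, because there the two density deformations merge nonlinearly and no longer scatter independently. One then needs the quasiparticles of all energies on the elliptic background of the pair. This is also the range of distances that determines the binding of the impurities.

Takahashi showed that the local solutions of the Bogoliubov equations on such a background are expressible through elliptic integrals [11]. Here we find variables in which both these solutions and their matching at the impurities become simple. This allows us to sum the zero-point energy without expanding in the coupling or in the distance.

## II. Results

We consider bosons of mass $m$, density $n$, and contact repulsion $g$, with $\gamma=mg/\hbar^2n\ll1$ and $\xi=1/n\sqrt\gamma$. Two static impurities couple to the density with strengths $G_1$ and $G_2$. We set $L=\ell/\xi$ and $\lambda_j=G_j\sqrt\gamma/g$. For any real $\lambda_1,\lambda_2$ and any $L>0$, the induced interaction is

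$$
U(\ell)=gn\left[\frac{U_0}{\sqrt\gamma}+U_1+\mathcal O(\sqrt\gamma)\right],\qquad U_0=-\frac12\int_L^\infty dL'\,\kappa(L'), \tag{1}
$$

where $U_0$ is the mean-field term [9,10] and

$$
U_1=\frac{\nu}{\pi}+\frac1{2\pi}\int_0^\infty d\omega\left[\ln R(\omega)-\frac{2\nu}{\sqrt\omega}\right],\qquad R=\frac{D}{D_1D_2}, \tag{2}
$$

$$
D=d_o(\eta_1)\,d_o(\eta_2)\,\frac{e^{-2zL}}{8\omega}\det\!\left(A_2SA_1-S^{-1}\right),\qquad D_j=d_o(\bar\eta_j)\,d_e(\bar\eta_j). \tag{3}
$$

Equations (2) and (3) are the central result. We now define their ingredients.

The only input is the positive Gross–Pitaevskii solution $\phi(x)$, normalized to one at infinity, with $x$ in units of $\xi$. Let $x_1<x_2$ be the impurity positions, $\eta_j=\phi(x_j)$, and $p=\phi'/\phi$. Between the impurities $\phi$ is the elliptic function determined by

$$
\phi'^2=(1-\phi^2)^2-\kappa,\qquad p(x_1^+)=-p_1,\qquad p(x_2^-)=p_2,\qquad p_j=\frac1{\eta_j}-\eta_j-2\lambda_j . \tag{4}
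$$

These conditions also fix the constant $\kappa$. The amplitude $\bar\eta_j$ at an isolated impurity and the nonadditive part $\nu$ of the integrated density are

$$
\bar\eta_j=\frac{\sqrt{4+\lambda_j^2}-\lambda_j}{2},\qquad \nu=\int dx\,(\phi^2-1)+2(2-\bar\eta_1-\bar\eta_2). \tag{5}
$$

With $z=\sqrt{1+\omega}$ and $s=\eta+1/\eta$, the scalar factors in Eq. (3) read

$$
d_o(\eta)=\frac{s^2+2sz+2\omega}{2(z+1)^2},\qquad d_e(\eta)=\frac{(z+\eta)(\eta^2+\eta z+\omega)}{z(z+1)^2}. \tag{6}
$$

The $2\times2$ matrices are $S=S(\Sigma)$ and

$$
A_j=2\eta_j+4\lambda_j\eta_j^2N+\frac{K^2-4}{K+s_j}+C_j(\Sigma), \tag{7}
$$

where $s_j=\eta_j+1/\eta_j$ and

$$
N=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad K=\begin{pmatrix}z&-1/z\\ z(\omega-1)&z\end{pmatrix},\qquad \Sigma=\begin{pmatrix}0&1\\ 1-\kappa-\omega^2&0\end{pmatrix}. \tag{8}
$$

At either eigenvalue $\sigma=\pm\sqrt{1-\kappa-\omega^2}$ of $\Sigma$, we define

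$$
\begin{gathered}
S(\sigma)=\sqrt{y_1}\sqrt{y_2}\,\frac{\sinh\Theta}{w},\qquad C_j(\sigma)=\frac{2p_j(\eta_j^2+\sigma)+w\coth\Theta}{y_j},\\
y_j=p_j^2+2+2\sigma,\qquad w=2\omega\sqrt{2+2\sigma},\qquad \Theta=\int_{x_1}^{x_2}\frac{w\,dx}{p^2+2+2\sigma}.
\end{gathered} \tag{9}
$$

Here $\Theta$ is an elliptic integral, and the sign of $w$ is immaterial. Functions of $\Sigma$ have the usual meaning, $f(\Sigma)=\frac12[f(\sigma)+f(-\sigma)]+\frac1{2\sigma}[f(\sigma)-f(-\sigma)]\Sigma$. The term of order $\lambda_1\lambda_2$ in Eq. (1) is the main result of Ref. [6], as we verify in the Appendix.

At contact the integral can be done for every coupling. We have $U(0)=E(\lambda_1+\lambda_2)-E(\lambda_1)-E(\lambda_2)$, where the energy of one impurity is

$$
\frac{E(\lambda)}{gn}=\frac{4-3\bar\eta-\bar\eta^3}{3\sqrt\gamma}+\frac{\lambda^2}{8}-\frac{\lambda}{2\pi}-\frac{\lambda\sqrt{4+\lambda^2}}{4\pi}\arctan\frac\lambda2+\frac1{2\pi}\sum_b(b^2-1)\ln(1+b). \tag{10}
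$$

The sum runs over $b=\bar\eta$ and $b=\frac12\big(\bar\eta\pm\sqrt{4-3\bar\eta^2}\big)$, with the principal branch of the logarithm.

For identical impurities, the relative quantum correction to the binding energy $-U(0)$ is $[(1+\ln4)/2\pi-1/4]\sqrt\gamma\approx0.13\sqrt\gamma$ at $\lambda\to0$. It changes sign with growing repulsion and tends to $-3\sqrt\gamma/16$. At strong attraction the quantum part of Eq. (10) behaves as $-\lambda^2/(2\sqrt3)$. Fluctuations then add $mG^2/(\sqrt3\,\hbar^2)$ to the binding energy, independently of $g$ and $n$.

At large distances, Eq. (2) reduces up to exponentially small terms to

$$
U_1=\frac1{2\pi}\int_0^{1/2}d\omega\,\ln\!\left(1-r_1r_2e^{-2kL}\right),\qquad r_j=\frac12\left[\frac{d_e|_{-\omega}}{d_e|_{\omega}}-\frac{d_o|_{-\omega}}{d_o|_{\omega}}\right]_{\eta=\bar\eta_j}, \tag{11}
$$

where $k=\sqrt{1+\omega}-\sqrt{1-\omega}$. Any upper limit in $(0,1)$ serves equally well. This is the scattering formula used in Ref. [10], now with the full dispersion and the full reflection amplitude, which is known at real frequencies [12,13]. It generates all powers of $1/L$. The first two are

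$$
U_1=-\frac{\beta_1\beta_2}{8\pi L^3}\left[1-\frac{3(\chi_1+\chi_2)}{2L}+\mathcal O(L^{-2})\right], \tag{12}
$$

where

$$
2\beta_j=\lambda_j+\frac{2+\lambda_j^2}{\sqrt{4+\lambda_j^2}}-1,\qquad 2\chi_j=\lambda_j+\frac{6+\lambda_j^2}{\sqrt{4+\lambda_j^2}}-3 .
$$

For identical impurities the leading term agrees with Ref. [10]. The first correction scales as $1/\ell^4$ and is absent at second order in the coupling, where the series continues with $1/\ell^5$ [6].

The same determinant gives the one-loop free energy at finite temperature. Here it is natural to fix the chemical potential $\mu$ and to use $\mu$ and $\hbar/\sqrt{m\mu}$ in place of $gn$ and $\xi$ as the units. The fluctuation part of the interaction at dimensionless temperature $T\ll1/\sqrt\gamma$ is then

$$
\frac{U_{\rm fl}}{\mu}=\frac T2\ln R(0)+\zeta(\tfrac12)\,\nu\sqrt{\frac{2T}{\pi}}+T\sum_{l=1}^\infty\left[\ln R(\omega_l)-\frac{2\nu}{\sqrt{\omega_l}}\right], \tag{13}
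$$

with $\omega_l=2\pi lT$ and the Riemann function $\zeta$. The last term is $\mathcal O(T^{-1/2})$ at $T\gg1$. A closed form for $R(0)$ is given in the Appendix.

## III. Methods

The Hamiltonian is

$$
H=\int dx\left(\frac{\hbar^2}{2m}\partial_x\hat\Psi^\dagger\partial_x\hat\Psi+\frac g2\hat\Psi^\dagger\hat\Psi^\dagger\hat\Psi\hat\Psi\right)+\sum_{j}G_j\hat\Psi^\dagger(x_j)\hat\Psi(x_j). \tag{14}
$$

In a large system, a local potential changes the energy at fixed particle number by the same amount as it changes the grand potential at fixed $\mu$. We therefore work at fixed $\mu$, in the units $\mu$ and $\hbar/\sqrt{m\mu}$, and convert to the density afterwards. The impurity potential becomes $V=\sum_j\lambda_j\delta(x-x_j)$.

We write $\hat\Psi=\sqrt{\mu/g}\,[\phi+\alpha(\hat u+i\hat v)/\sqrt2]$, where $\alpha^2=g\sqrt{m/\mu}/\hbar\simeq\sqrt\gamma$ and $\hat u,\hat v$ are canonically conjugate. With $\rho=\phi^2$, the grand-canonical Hamiltonian is $\mathcal E_0/\alpha^2+H_2+\ldots$ up to a constant, where

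$$
\begin{gathered}
\mathcal E_0=\int dx\left[\tfrac12\phi'^2+\tfrac12(\rho-1)^2+V\rho\right],\qquad H_2=\frac12\int dx\,(\hat uh_+\hat u+\hat vh_-\hat v)-\frac12\operatorname{Tr}h,\\
h=-\tfrac12\partial_x^2+2\rho-1+V,\qquad h_\pm=h\pm\rho .
\end{gathered} \tag{15}
$$

The trace comes from normal ordering. The omitted terms contribute to the energy at order $\alpha^2$. No true condensate is needed, since the density-phase representation leads to the same quadratic problem [6,14].

We start with the mean field. The functional $\mathcal E_0$ is strictly convex in $\rho$, so its positive minimizer is unique. It obeys $h_-\phi=0$, that is,

$$
p'+p^2=2(\rho-1+V). \tag{16}
$$

Hence $\kappa(x)=(1-\rho)^2-\phi'^2$ is piecewise constant. It vanishes outside the pair, where $\phi'=\pm(1-\phi^2)$ on the right and left, respectively. At $x_j$ the function $p$ jumps by $2\lambda_j$, which gives Eq. (4). Stationarity of $\mathcal E_0$ implies

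$$
\frac{\partial\mathcal E_0}{\partial x_2}=\lambda_2\eta_2\left[\phi'(x_2^+)+\phi'(x_2^-)\right]=\frac{\phi'(x_2^+)^2-\phi'(x_2^-)^2}{2}=\frac\kappa2,
$$

and $U_0$ follows. For one impurity, $\lambda=1/\bar\eta-\bar\eta$ and $\int(\rho-1)dx=2(\bar\eta-1)$. Integrating $d\mathcal E_0/d\lambda=\bar\eta^2$ gives the first term of Eq. (10).

We turn to the fluctuations. The ground-state energy of $H_2$ is $\frac12\sum\epsilon-\frac12\operatorname{Tr}h$, where $\epsilon^2$ are the eigenvalues of $h_+h_-$. We introduce determinants relative to the uniform gas, labeled by $0$:

$$
D(\omega)=\frac{\det(\omega^2+h_+h_-)}{\det(\omega^2+h_+h_-)_0},\qquad \Delta(\tau)=\frac{\det(h+\tau)}{\det(h+\tau)_0}.
$$

Using $\int_0^\infty d\omega\ln[(\omega^2+\epsilon^2)/(\omega^2+\epsilon_0^2)]=\pi(\epsilon-\epsilon_0)$, we express the energy due to the impurities as

$$
\mathcal E_1=\frac1{2\pi}\int_0^\infty d\omega\,\ln\frac{D(\omega)}{|\Delta(i\omega)|^2}. \tag{17}
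$$

The contribution of $\Delta$ depends only on its asymptotics. Since $h=h_-+\rho>0$, the function $\ln\Delta$ is analytic for $\operatorname{Re}\tau\ge0$. At large $|\tau|$ its first two Born terms give

$$
\ln\Delta=\frac{c}{\sqrt{2\tau}}-\frac{\sum_j\lambda_j^2}{4\tau}+\mathcal O(|\tau|^{-3/2}),\qquad c=\sum_j\lambda_j+2\int dx\,(\rho-1).
$$

We integrate $\ln\Delta-c/\sqrt{2\tau}$ along the imaginary axis and deform the path into a large semicircle on the right. Only the $1/\tau$ term survives, so $\int_0^\infty d\omega\,[\ln|\Delta(i\omega)|^2-c/\sqrt\omega]=-\frac\pi4\sum_j\lambda_j^2$. Therefore

$$
\mathcal E_1=\frac18\sum_j\lambda_j^2+\frac1{2\pi}\int_0^\infty d\omega\left[\ln D(\omega)-\frac c{\sqrt\omega}\right]. \tag{18}
$$

The subtraction is thus fixed by the Hamiltonian, and no cutoff is involved.

To convert to the density we use $\mu=gn(1-\sqrt\gamma/\pi)$ [15]. The $\mu$ derivative of the mean-field grand potential of the impurities is minus the excess particle number, $-\alpha^{-2}\int(\rho-1)dx$. Expanding around $\mu=gn$ therefore replaces $\mathcal E_1$ by

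$$
\mathcal E_1+\frac1\pi\int dx\,(\rho-1). \tag{19}
$$

Subtracting the two single-impurity energies now gives Eq. (2).

It remains to find $D$. It is the Fredholm determinant of the system

$$
h_+u=-\omega v,\qquad h_-v=\omega u,\qquad\omega>0. \tag{20}
$$

We use the Jost–Pais theorem in its form for systems [16,17]. Take the two solutions decaying at $-\infty$ and the two decaying at $+\infty$, normalized to the asymptotics of the uniform gas. Then $D$ equals their $4\times4$ Wronskian divided by its value in the uniform gas. Delta potentials are included as limits of narrow ones.

The main step is a change of variables based on the standard Darboux factorization $h_-=\frac12a^\dagger a$, with $a=\partial_x-p$ and $a^\dagger=-\partial_x-p$. We define

$$
F_0=-\frac{av}{\omega},\qquad F_1=\rho F_0-au. \tag{21}
$$

Both functions are continuous at the impurities, because $u$, $v$, and $\phi$ obey the same jump condition. Equation (20) gives

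$$
a^\dagger F_0=-2u,\qquad a^\dagger F_1=2\rho u+2\omega v-2p\rho F_0 . \tag{22}
$$

We apply $a$ once more and use $a(p\rho F_0)=p'\rho F_0+\rho'u$, which follows from the first of these relations. The result is

$$
\mathcal HF_0=F_1,\qquad \mathcal HF_1=(2P-\omega^2)F_0, \tag{23}
$$

where, by Eq. (16),

$$
\mathcal H=\tfrac12aa^\dagger+\rho=-\tfrac12\partial_x^2+p^2+1-V,\qquad 2P=\rho^2-\rho p'=1-\kappa(x)-2\rho V. \tag{24}
$$

The nonzero squared quasiparticle energies are thus eigenvalues of $\mathcal H^2-2P$. The function $P$ is the mean-field pressure, including its gradient part. It is constant wherever no external force acts, and there Eq. (23) splits into two Schrödinger equations. The two channels mix only at the impurities, where $F=(F_0,F_1)^T$ satisfies

$$
F'(x_j^+)-F'(x_j^-)=-2\lambda_j(1-2\eta_j^2N)F(x_j). \tag{25}
$$

The map $(u,v,au,av)\to(a^\dagger F,F)$ is block triangular, with blocks of determinants $-4\omega$ and $-1/\omega$. Its Jacobian does not depend on $\phi$, and at infinity the map becomes that of the uniform gas. We may therefore calculate the Wronskian ratio $D$ directly from Eq. (23).

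Outside the pair, Eq. (23) reads $F''=(2p^2+K^2)F$, with $K$ of Eq. (8). This matrix has trace $2z$, determinant $2\omega$, and eigenvalues $k,k'=\sqrt{1+\omega}\mp\sqrt{1-\omega}$ with positive real parts. For $x>x_2$, the function $s(x)=\phi+1/\phi$ obeys $s'=4-s^2=-p^2$. Substitution then shows that the decaying solutions are the columns of

$$
F_R(x)=\frac{s(x)+K}{2+K}\,e^{-K(x-x_2)}. \tag{26}
$$

Thus $\det F_R(x_2)=d_o(\eta_2)$. The left solution $F_L$ is the mirror image, with $\det F_L(x_1)=d_o(\eta_1)$. Crossing the impurities with Eq. (25) gives $F_L'(x_1^+)=B_1F_L(x_1)$ and $F_R'(x_2^-)=-B_2F_R(x_2)$, where

$$
B_j=p_j+2\eta_j+4\lambda_j\eta_j^2N+\frac{K^2-4}{K+s_j}. \tag{27}
$$

Between the impurities we have $\mathcal HF=\Sigma F$. Each eigencomponent obeys $f''=2(p^2+1-\sigma)f$. This is a Lamé equation, and we solve it by Hermite's product method [18]. Equations (4) and (16) give

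$$
p^2+2=\rho+\frac{1-\kappa}{\rho},\qquad p'=\rho-\frac{1-\kappa}{\rho}.
$$

For $y=p^2+2+2\sigma$, they imply $y'^2=4(y-2-2\sigma)(y^2-4\sigma y-4\omega^2)$. Differentiating, we obtain

$$
2yy''-y'^2+4w^2=8y^2(p^2+1-\sigma).
$$

This is precisely the condition for

$$
f_\pm(x)=\sqrt{y}\,\exp\left(\pm w\int^x\frac{dx'}{y}\right) \tag{28}
$$

to be solutions. They have no singularities. For real $\sigma$ we have $\rho y=(\rho+\sigma)^2+\omega^2>0$, and for imaginary $\sigma$ we have $\operatorname{Re}y\ge2$.

The combinations of $f_\pm$ that vanish at one end of the interval relate the boundary derivatives to the boundary values:

$$
F'(x_2^-)=M_2F(x_2)-S^{-1}F(x_1),\qquad -F'(x_1^+)=M_1F(x_1)-S^{-1}F(x_2). \tag{29}
$$

The eigenvalues of $M_j$ are $(p_jp'+w\coth\Theta)/y_j$, with $p'$ taken at the corresponding end. Since $p'=2(\rho+\sigma)-y$, we have $M_j=C_j(\Sigma)-p_j$. Hence $B_j+M_j$ is the matrix $A_j$ of Eq. (7).

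The second relation in Eq. (29) gives $F_L(x_2)=SA_1F_L(x_1)$. The first then yields

$$
F_L'(x_2^-)+B_2F_L(x_2)=(A_2SA_1-S^{-1})F_L(x_1).
$$

By block elimination, the Wronskian at $x_2^-$ is $\det F_R\,\det(F_L'+B_2F_L)$. In the uniform gas it equals $\det(2Ke^{KL})=8\omega e^{2zL}$. The ratio is the expression for $D$ in Eq. (3).

For a single impurity we assign half of the jump (25) to each side. Then $D=d_o^2\det(2B)/8\omega$, where $B=2\eta+2\lambda\eta^2N+(K^2-4)/(K+s)$ and $\eta=\bar\eta$. Using $K^2=2zK-2\omega$ and $\lambda\eta=1-\eta^2$, we find

$$
\frac{B(K+s)}2=\begin{pmatrix}\eta(z+\eta)&-(z+\eta)/z\\ z(\omega-1)(z+\eta)+(1-\eta^2)(1+\eta z+\eta^2)&\ \eta(z+\eta)-\eta(1-\eta^2)/z\end{pmatrix}.
$$

Its determinant is $\omega(z+\eta)(\eta^2+\eta z+\omega)/z$. Thus $\det(BF_R)=2\omega d_e$ at the impurity, and $D=d_od_e$. This completes the derivation of Eq. (3).

We now derive the consequences. The single-impurity determinant has the form $\prod_b(z+b)^{\pm1}$. Its numerator contains the three values of $b$ listed below Eq. (10) and $b=(s\pm i\lambda)/2$. Its denominator contains $b=0,1,1,1,1$. One checks that $\sum\pm b=c$ and $\sum\pm b^2=0$. The primitive $\int d\omega\ln(z+b)=(z^2-b^2)\ln(z+b)-z^2/2+bz$ then gives

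$$
\int_0^\infty d\omega\left[\ln D-\frac c{\sqrt\omega}\right]=\sum\pm(b^2-1)\ln(1+b)-c. \tag{30}
$$

The denominator does not contribute to the sum. The pair $(s\pm i\lambda)/2$ contributes $-\frac12\lambda s\arctan(\lambda/2)$. With $s=\sqrt{4+\lambda^2}$ and $c=\lambda+4(\bar\eta-1)$, Eqs. (18) and (19) yield Eq. (10).

For Eq. (11) we need the reflection of the slow channel $k$ by one impurity. The replacement $\omega\to-\omega$ reverses $k$ and leaves $k'$ and the eigenvectors of $K$ unchanged. Consider solutions whose slow component is $e^{k|x|}+r_{o,e}e^{-k|x|}$ far to the right of the impurity, and which are odd or even in $F$. The boundary conditions in these two sectors have the determinants $d_o$ and $2\omega d_e$. Cramer's rule gives

$$
r_o=-\frac{d_o|_{-\omega}}{d_o|_{\omega}},\qquad r_e=\frac{d_e|_{-\omega}}{d_e|_{\omega}},
$$

and the reflection amplitude is $r=(r_e+r_o)/2$.

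At $L\gg1$ we evaluate the Wronskian midway between the impurities. On each side the background differs exponentially little from that of one impurity. The fast channel contributes only exponentially small terms to $R$, since $\operatorname{Re}k'\ge\sqrt2$. Hence $R=1-r_1r_2e^{-2kL}$ with exponential accuracy.

The factor $1/\omega$ in Eq. (3) does not spoil this estimate. The Wronskian is analytic at $\omega=0$ and vanishes there because of the zero mode $v=\phi$. Thus $R$ is analytic at the origin, and the estimate on the circle $|\omega|=1/L$ extends to its interior. Since $\nu$ and the contribution of $\omega>1/2$ are also exponentially small, Eq. (11) follows.

At $\omega=0$ we have $\partial_\omega\ln d_e=1/\eta-1$ and $\partial_\omega\ln d_o=1/s-1/2$. Their difference is $\beta$ and their sum is $\chi$, so $r=-\beta\omega(1-\chi\omega)+\mathcal O(\omega^3)$. Together with $k=\omega+\mathcal O(\omega^3)$, this gives Eq. (12).

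Finally, at $T>0$ each oscillator contributes $T\ln[2\sinh(\epsilon/2T)]$ in place of $\epsilon/2$. This turns the integral of $\ln D$ into a Matsubara sum and leaves $\operatorname{Tr}h$ unchanged. The interaction is the $M\to\infty$ limit of

$$
\frac T2\ln R(0)+T\sum_{l=1}^M\ln R(\omega_l)-\frac{2\nu}\pi\sqrt{\omega_M}.
$$

Using $\sum_{l=1}^M l^{-1/2}-2\sqrt M\to\zeta(\frac12)$, we obtain Eq. (13).

## IV. Discussion and conclusions

Equation (1) contains the first two orders of the loop expansion at fixed $\lambda_j$ and $L$. Its error term denotes the next order of that expansion and is not a rigorous bound. In particular, we do not claim uniformity for $\lambda_j\to+\infty$ near $L=\pi/\sqrt2$, where only a few particles lie between the impurities. Friedel oscillations, which decay with a power of order $1/\sqrt\gamma$, lie beyond the expansion. Impurity recoil is also omitted.

The Monte Carlo potentials of Ref. [9] agree with mean-field theory to within a few percent. Equation (2) predicts the leading deviation in the thermodynamic limit without adjustable parameters. We have not carried out that numerical comparison.

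The method also applies to more than two impurities. Equation (29) holds in every gap with its own $\kappa$, and Eq. (25) connects neighboring gaps. The nonadditive one-loop forces therefore require only further products of the same matrices.

To summarize, we have obtained the one-loop interaction between two static impurities at all distances and to all orders in both couplings. It contains the weak-coupling result of Ref. [6] and the large-distance results of Ref. [10], and it covers strong impurities with overlapping clouds, where neither applies.

## Appendix

Here we check the result in two opposite limits and evaluate $R(0)$.

At weak coupling we expand the determinant of Eq. (23) as $\ln D=\operatorname{Tr}\ln(1+\mathcal GW)$, where

$$
\mathcal G(x)=K^{-1}e^{-K|x|},\qquad W=p^2-V+[\kappa(x)+2\rho V]N .
$$

To first order, $\phi=1-\frac12\sum_j\lambda_je^{-2|x-x_j|}$. This gives $\kappa=4\lambda_1\lambda_2e^{-2L}$ and $U_0=-\lambda_1\lambda_2e^{-2L}$. Differentiating the mean-field interaction with respect to $\mu$ gives $2\nu=\lambda_1\lambda_2(1-2L)e^{-2L}$.

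The coefficients of $\lambda_1\lambda_2$ in $\int p^2dx$ and $\int[\kappa(x)+2\rho V]dx$ are $(1-2L)e^{-2L}$ and $4(L-1)e^{-2L}$. They multiply $\operatorname{tr}K^{-1}=z/\omega$ and $\operatorname{tr}K^{-1}N=1/(2\omega z)$, respectively. The second Born term adds $-\operatorname{tr}\{[\mathcal G(L)(1-2N)]^2\}$. Altogether,

$$
\frac{\ln R}{\lambda_1\lambda_2}=\frac{(1-2L)e^{-2L}}z+\left\{\frac{e^{-2zL}}{\omega(1-\omega^2)}-\frac{e^{-2L}}{\omega z}-\frac{k^2e^{-2kL}+k'^2e^{-2k'L}}{4(1-\omega^2)}\right\}. \tag{31}
$$

The first term combines with the terms containing $\nu$ in Eq. (2) into $-(1-2L)e^{-2L}/2\pi$. In the braces the singularities at $\omega=0,1$ are removable. We rotate the contour to $\omega=\frac i2q\sqrt{4+q^2}$, where $k=iq$, $k'=\sqrt{4+q^2}$, and $2z=k+k'$. Taking the real part gives

$$
\frac{2\pi U_1}{\lambda_1\lambda_2}=-e^{-2L}\left[1-2L+J(L)\right]+\int_0^\infty\frac{dq\,q^2\sin2qL}{(2+q^2)\sqrt{4+q^2}}, \tag{32}
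$$

$$
J(L)=\int_0^\infty dq\left[\frac2{q\sqrt{4+q^2}}-\frac{8e^{-L(\sqrt{4+q^2}-2)}\cos qL}{q(2+q^2)(4+q^2)}\right].
$$

Since $gn\lambda^2=mG^2/\hbar^2$, this coincides with the quantum part of Eq. (1) of Ref. [6].

In the opposite limit $\lambda\to+\infty$, Eq. (10) tends to $gn[4/(3\sqrt\gamma)-1/4]$. This is the Bethe ansatz boundary energy $E_B$ to the same order [19].

We can also test the full two-impurity determinant in this limit. Let $\lambda_1=\lambda_2\to+\infty$ at $L>L_c=\pi/\sqrt2$, where the gas fills the gap and $\kappa<1$ [9,10]. Then $\eta\to0$, $\eta p_j\to-\sqrt{1-\kappa}$, and $2\lambda\eta\to1+\sqrt{1-\kappa}$. Equation (7) becomes

$$
A_j\simeq2\eta\left(1+\frac1{\sqrt{1-\kappa}}\right)\begin{pmatrix}0&-1\\ \omega^2&0\end{pmatrix},
$$

while $S\propto\eta^{-2}$, so $S^{-1}$ drops out of Eq. (3). We obtain

$$
R=\frac{4\omega\,e^{-2zL}}{\sqrt{\omega^2+\kappa}}\left(\frac{z+1}{z-1}\right)^2\sinh\Theta(\sigma)\,\sinh\Theta(-\sigma), \tag{33}
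$$

with $\operatorname{Re}w>0$ in both factors.

As $L\to L_c$, we have $\kappa\to1$, $\sigma\to\pm i\omega$, $\nu\to2-L_c$, and $p\to\sqrt2\cot[\sqrt2(x-x_1)]$. The integral in Eq. (9) becomes $\Theta=\pi\omega(\sqrt{1+\sigma}-1)/\sigma$. Therefore

$$
R=e^{-2zL_c}\left(\frac{z+1}{z-1}\right)^2|Q(i\omega)|^2,\qquad Q(\tau)=\frac{2\sqrt\tau\,\sinh\pi\sqrt{\tau-1}}{\sqrt{\tau-1}} .
$$

We integrate the logarithm of each factor after removing its asymptotic terms proportional to $\omega^{\pm1/2}$. The removed terms add up to $2\nu/\sqrt\omega$, as Eq. (2) requires. The first factor contributes $2L_c/3\pi$ to $U_1$, and the second contributes $-2/\pi$ by Eq. (30). The third contributes $1/4$ by the contour argument preceding Eq. (18), because $Q$ has no zeros for $\operatorname{Re}\tau>0$ and $\ln Q$ contains $1/(2\tau)$. Adding $\nu/\pi$, we find

$$
U_1(L_c)=\frac14-\frac{L_c}{3\pi}. \tag{34}
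$$

This value can be obtained independently. For $L<L_c$ the gap is empty, so $U=-E_B+\mathcal P\ell$, where $\mathcal P=gn^2[1/2-\sqrt\gamma/(3\pi)]$ is the pressure of the Lieb–Liniger gas [15]. The quantum part is $1/4-L/(3\pi)$, which joins Eq. (34) continuously.

It remains to evaluate $R(0)$ in Eq. (13). As $\omega\to0$, the two equations (20) decouple and both slow solutions tend to $v=\phi$. Since $(\phi\,av)'=-2\omega\phi u=\mathcal O(\omega^2)$ for them, their Wronskian is $2\omega+\mathcal O(\omega^2)$, as in the uniform gas. The Wronskians between slow and fast solutions are $\mathcal O(\omega)$ and enter the determinant as a product. Hence $D(0)$ is the Wronskian ratio of $h_+$ alone.

The solutions of $h_+u=0$ follow by displacing an impurity: $u_L=\partial\phi/\partial x_2$ for $x<x_2$, and $u_R=-\partial\phi/\partial x_1$ for $x>x_1$. Let a dot denote $d/dL$. Their tails are $4\dot\eta_j(1+\eta_j)^{-2}e^{-2|x-x_j|}$, with $j=1$ and $j=2$, respectively.

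Translation invariance gives $u_R=u_L+\phi'$ between the impurities. By Eq. (4), the Wronskian is then $\phi'u_L'-\phi''u_L=-\dot\kappa/2$. Dividing by the two tail amplitudes and by the free value $4e^{2L}$, we obtain

$$
D(0)=-\frac{\dot\kappa\,e^{-2L}}{128}\prod_{j=1}^2\frac{(1+\eta_j)^2}{\dot\eta_j},\qquad D_j(0)=\frac{(1+\bar\eta_j^2)(1+\bar\eta_j)^4}{32\bar\eta_j}, \tag{35}
$$

where the second expression follows from Eq. (6).
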